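\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal sampling for Gabor phase retrieval]{The optimal number of samples for Gabor phase retrieval in Gaussian shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many spectrogram samples are needed to recover a complex signal in a Gaussian shift-invariant space, with step-size $\beta$ and variance $\sigma^2$, on an interval $[-s,s]$ with accuracy $\eps$. Under the connectedness condition of Grohs and Liehr, the minimal number of exact samples is
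$$\tfrac4\beta\big(s+\sigma\sqrt{2\log(1/\eps)}\big)+O(1)$$
whenever $\eps\ge e^{-s^2/(2\sigma^2)}$. For smaller $\eps$ the formula holds within a factor $\sqrt2$. For every $\eta>0$, noise of the largest possible order $\eps/s$ can be tolerated with $(4+\eta)s/\beta+O(\sqrt{\log(1/\eps)})$ samples, and the critical sampling rate for Lipschitz stability is $2/\beta$. We also prove a stability estimate from samples at only two frequencies, in which the exponent $r^2/(4\sigma^2)$ of earlier estimates is lowered to its optimal value $r^2/(8\sigma^2)$, up to a term linear in $r$.
\end{abstract}

\maketitle

\section{Introduction}

In a phase retrieval problem one observes the absolute values of linear measurements of a function $f$ and asks for $f$, up to a constant factor of modulus one. Here the measurements are samples of the Gabor transform
$$
\G f(x,\omega)=\int_\R f(t)\varphi(t-x)e^{-2\pi i\omega t}\,dt,\qquad \varphi(t)=e^{-\frac{t^2}{2\sigma^2}},
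$$
and the signal belongs to the complex Gaussian shift-invariant space
$$
V=V_\beta^\infty(\varphi)=\Big\{\sum_{k\in\Z}c_k\varphi(\cdot-\beta k):c\in\ell^\infty(\Z)\Big\}.
$$
Gr\"ochenig \cite{Gro} showed that real-valued members of $V$ are determined up to sign by unsigned samples of density larger than $2/\beta$. For complex signals, Grohs and Liehr proved uniqueness from spectrogram samples on certain lattices \cite{GL1} and then developed a quantitative theory \cite{GL2}. It rests on their condition \textbf{(P)}: there are points $p_1<\dots<p_J$ with $|f(p_j)|\ge\gamma$. If consecutive points are at most $r$ apart, they obtain a Lipschitz estimate from data on $\frac\beta2\Z\times\R$ whose constant contains the factor $(J-1)e^{r^2/(4\sigma^2)}$. They also give a noise-robust algorithm which, for $\|c\|_\infty\le1$, reaches accuracy of order $\eps$ on $[-s,s]$ from
\begin{equation}\label{old}
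O\Big(\log(s/\eps)^{3/2}\big(s+\log(s/\eps)\big)\Big)
\end{equation}
samples \cite[Theorems 1.2--1.4]{GL2}. Cheng, Wu and Xian \cite{CWX} recently extended this theory to short-time linear canonical transforms. They sharpen the constants but retain the factor $e^{r^2/(4\sigma^2)}$. We know of no earlier improvement of \eqref{old}, and of no lower bound.

This article replaces \eqref{old} by matching upper and lower bounds. The answer is two real samples for each relevant complex coefficient. For comparison, phase retrieval of all vectors in $\C^d$ requires $4d-O(\log d)$ measurements \cite{HMW}, and $2d$ is the threshold for almost all vectors, see \cite{Xu}. Under condition \textbf{(P)} the lower rate is attained uniformly over the signal class, and any larger rate can be attained stably.

Our upper bounds grow out of Jaming's theorem \cite[Theorem 3.3]{Jam} that an entire function of finite order is determined, up to a global phase, by its modulus on two lines meeting at an irrational multiple of $\pi$. We prove two quantitative local versions of it. Jaming's idea was applied to polynomials, with $4d-4$ samples, by Bodmann and Hammen \cite{BH}, and to sampling in $L^2(\R)$ by Chen, Lu and Sun \cite{CLS}. Uniqueness from two frequency bins was proved for band-limited signals by Wellershoff \cite{Wel}. The complex-analytic treatment of $V$ and the halving of the step-size under squaring follow \cite{GRS,Gro,GL2}. The passage from $F,G$ to $F+G,F-G$ is standard, see for instance \cite{BCMN}.

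\subsection{Notation}

We write $\|f\|_V=\|c\|_{\ell^\infty}$ and $\T=\{z\in\C:|z|=1\}$. For a compact interval $I$ and $X\subseteq\R^2$ let
$$
d_I(f,g)=\min_{\tau\in\T}\|f-\tau g\|_{L^\infty(I)},\qquad \Delta_X(f,g)=\sup_X\big||\G f|^2-|\G g|^2\big|.
$$
Throughout, $r>0$ and $0<\gamma<\gamma_*:=\min\{1,\min_t\sum_k\varphi(t-\beta k)\}$. The upper restriction on $\gamma$ matters only for the lower bounds.

\begin{definition}
For $I\subseteq\R$, the class $\cP(I)$ consists of all $f\in V$ with $\|f\|_V\le1$ such that every point of $I$ lies within distance $r/2$ of a point $p$ with $|f(p)|\ge\gamma$.
\end{definition}

Condition \textbf{(P)} with gaps at most $r$, together with $\|f\|_V\le1$, gives $f\in\cP([p_1-\frac r2,p_J+\frac r2])$. Other bounds on $\|f\|_V$ reduce to this one by scaling. For $0<\eps<1$ we put
$$
\ell=\sigma\sqrt{2\log(1/\eps)},\qquad\text{so that }\varphi(\ell)=\eps .
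$$
The letter $C$ denotes positive constants that depend only on $\sigma,\beta,\gamma,r$ and may change from line to line. Constants $K_m,K_B,K_\eta$ may in addition depend on their subscript.

\subsection{Main results}

The first theorem shows that two rows of the set $\frac\beta2\Z\times\R$ already give stability, and with a smaller exponent.

\begin{theorem}\label{thmA}
Let $\alpha=\sqrt2-1$ and $X_0=\frac\beta2\Z\times\{0,\alpha/\beta\}$. There is a constant $C$, independent of $r$, such that for every compact interval $I$, every $f\in\cP(I)$ and every $g\in V$,
$$
d_I(f,g)\le C(1+|I|)\,e^{\frac{r^2}{8\sigma^2}+Cr}\,\Delta_{X_0}(f,g).
$$
Conversely, if $r\in\beta\N$, $n\in\N$ and $I=[-nr,nr]$, then there are $f\in\cP(\R)$ and $g\in V$ with $d_I(f,g)\ge1$ and $\Delta_{\R^2}(f,g)\le Cn^{-1}e^{-r^2/(8\sigma^2)}$.
\end{theorem}

Thus neither the coefficient $\frac18$ nor the linear growth in $|I|$ can be improved, even with the whole spectrogram. The setting differs from that of \cite[Theorem 1.2]{GL2} in two respects: we bound $\|f\|_V$ instead of local norms of $f$ and $g$, and our interval extends $r/2$ rather than $r$ beyond the outermost points $p_j$.

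The set $X_0$ has $4/\beta$ points per unit of time. This rate can be almost halved. Call $X\subseteq\R^2$ \emph{stable} if there is $K$ such that
$$
d_I(f,g)\le K(1+|I|)\Delta_X(f,g)
$$
for all compact intervals $I$ and all $f,g\in\cP(\R)$. The lower sampling rate of $X$ is
$$
D^-(X)=\liminf_{L\to\infty}\ \inf_{y\in\R}\frac{\#\big(X\cap([y,y+L)\times\R)\big)}{L}.
$$

\begin{theorem}\label{thmB}
For every $\eta>0$ there is a stable set $X$, periodic in time, with $D^-(X)\le(2+\eta)/\beta$. Every stable set satisfies $D^-(X)\ge2/\beta$. The last inequality is strict if $\gamma\le\gamma_0$ and $r\ge r_0$, where $\gamma_0,r_0>0$ depend only on $\sigma$ and $\beta$.
\end{theorem}

We turn to finitely many samples. Let $I=[-s,s]$. Denote by $\cN(s,\eps,\delta)$ the least cardinality of a finite set $X\subset\R^2$ for which there is a map $\mathcal R:\R^X\to L^\infty(I)$ with
$$
d_I(f,\mathcal R(y))\le\eps\quad\text{whenever } f\in\cP(I)\text{ and }\max_X\big|y-|\G f|^2\big|\le\delta .
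$$
If there is no such set, we put $\cN(s,\eps,\delta)=\infty$. In the next two theorems $s\ge\beta$ and $0<\eps\le\eps_0$, where $\eps_0$ depends only on $\sigma,\beta,\gamma,r$.

\begin{theorem}\label{thmC}
For every $\eta>0$ there is $K_\eta$ such that
$$
\cN\Big(s,\eps,\frac{\eps}{K_\eta s}\Big)\le\frac{4+\eta}{\beta}\,s+\frac{46}{\beta}\,\ell+K_\eta .
$$
On the other hand, $\cN(s,\eps,C\eps/s)=\infty$ for a suitable constant $C$.
\end{theorem}

\begin{theorem}\label{thmD}
If $s\ge\ell$, then
$$
\Big|\,\cN(s,\eps,0)-\frac4\beta(s+\ell)\Big|\le C .
$$
If $s\le\ell$, then
$$
\frac4\beta(s+\ell)-C\le\cN(s,\eps,0)\le\frac4\beta\sqrt{2(s^2+\ell^2)}+C .
$$
\end{theorem}

In particular, the optimal order is $s+\sqrt{\log(1/\eps)}$ in the whole range of parameters, with or without noise. For fixed $\eps$, the regime of \cite[Theorem 1.4]{GL2}, the bound $O(s\log^{3/2}s)$ becomes $4s/\beta+O(1)$. The lower bounds in Theorems \ref{thmC} and \ref{thmD} use only signals with $|f|\ge\gamma$ on all of $\R$.

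Two limitations should be noted. First, for $s<\ell$ the bounds in Theorem \ref{thmD} differ by a factor of at most $\sqrt2$, and we do not know the exact constant. This gap disappears if the error is measured on the Gabor transform (Remark \ref{rem:strip}). Second, the sets which realize the upper bounds in Theorems \ref{thmB}--\ref{thmD} contain tight clusters and depend on $\gamma$ and $r$. The diameter of the clusters, and with it $K_\eta$, comes from a compactness argument. The map $\mathcal R$ selects a signal consistent with the data, and we make no claim about its running time.

\subsection{Outline}

Section \ref{sec:pre} represents $V$ by Laurent series and collects linear estimates. Section \ref{sec:stab} proves Theorems \ref{thmA} and \ref{thmB}, and Section \ref{sec:fin} proves Theorems \ref{thmC} and \ref{thmD}. Two interpolation lemmas are proved in the Appendix.

\section{Preliminaries on Gaussian shift-invariant spaces}\label{sec:pre}

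After a dilation we may assume that $\beta=1$, and we do so from now on. Put $a=1/(4\sigma^2)$, so that $\varphi(t)=e^{-2at^2}$ and $\eps=e^{-2a\ell^2}$. In this section and in Section \ref{sec:rows}, the constants $C$ do not depend on $r$.

\subsection{Laurent series}

To $f=\sum_kc_k\varphi(\cdot-k)\in V$ we associate the function
$$
F(z)=\sum_k\hat F_kz^k,\qquad \hat F_k=c_ke^{-ak^2},
$$
which is holomorphic on $\C^*=\C\setminus\{0\}$. In the same way $G$ and $U$ correspond to $g$ and $u$. Evaluating a Gaussian integral gives
\begin{equation}\label{model}
\G f(x,\omega)=\sigma\sqrt\pi\,e^{-\pi^2\sigma^2\omega^2-\pi ix\omega-ax^2}F(e^{2ax-\pi i\omega}).
\end{equation}
For a holomorphic function $D$ on $\C^*$ let
$$
\|D\|_x=e^{-ax^2}\max_{|z|=e^{2ax}}|D(z)| .
$$
Then $\|F\|_x=\max_\theta|\sum_kc_ke^{-a(x-k)^2}e^{ik\theta}|$. Hence an integer translation of $f$ translates both $x\mapsto\|F\|_x$ and $|\G f|$, and statements near $x=0$ can be moved to any integer.

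\begin{lemma}\label{lem:basic}
For $f\in V$, $x,t\in\R$ and $k\in\Z$,
\begin{equation}\label{basic}
\|F\|_x\le C\|f\|_V,\qquad |c_k|\le e^{a(x-k)^2}\|F\|_x,\qquad |f(t)|\le Ce^{2a(x-t)^2}\|F\|_x .
\end{equation}
Moreover, $\|f\|_V\le C\sup_{n\in\Z}|\G f(n,0)|$. There is $A_0\ge1$, depending only on $\sigma$ and $\gamma$, such that with $\nu=r/2+A_0$,
\begin{equation}\label{floor}
\|F\|_x\ge e^{-a\nu^2}\quad\text{if } f\in\cP(I)\text{ and }\dist(x,I)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{basic} follow from the formula for $\|F\|_x$. The third follows from the second and the identity
$$a(x-k)^2-2a(t-k)^2=2a(x-t)^2-a(k-2t+x)^2.$$
For $b>0$, the sum $\sum_ke^{-bk^2}e^{ik\theta}$ is positive by Poisson summation. By Wiener's lemma, convolution with $(e^{-bk^2})_k$ is therefore invertible on $\ell^\infty(\Z)$. The choice $b=a$ gives the bound on $\|f\|_V$.

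Finally, choose $A\ge1$ with $\sum_{|k-p|>A}\varphi(p-k)\le\gamma/2$ for all $p$. If $\|f\|_V\le1$ and $|f(p)|\ge\gamma$, then $|c_k|\ge\gamma/(6A)$ for some $k$ with $|k-p|\le A$. In the situation of \eqref{floor} we obtain $\|F\|_x\ge\frac{\gamma}{6A}e^{-a(r/2+A+2)^2}$, and the constant factor is absorbed by taking $A_0$ large.
\end{proof}

\subsection{Interpolation estimates}

For functions holomorphic near $z=1$, let $\langle\cdot,\cdot\rangle_n$ be the Euclidean inner product of the first $n$ Taylor coefficients at $1$, and put $[D]_n=\langle D,D\rangle_n^{1/2}$. We shall often use the function
$$\psi(v)=e^{-av^2+2v}.$$
It decreases on $[1/a,\infty)$ and satisfies
\begin{equation}\label{psi}
\psi(v+j)\le e^{-av^2}\psi(j)\qquad(v\ge0,\ j\ge1/a).
\end{equation}

\begin{lemma}\label{lem:jet}
If $D$ is holomorphic on $\C^*$, $m\in\N$ and $|x|\le m$, then
$$
\|D\|_x\le K_m[D]_{2m}+C\psi(m-|x|)\max_{|y|\le m}\|D\|_y .
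$$
\end{lemma}

\begin{proof}
The Taylor polynomial $P$ of $D$ at $1$ of degree less than $2m$ satisfies $\|P\|_y\le K_m[D]_{2m}$ for $|y|\le m$. Subtracting it, we may assume that $D=(z-2+z^{-1})^mQ$ with $Q$ holomorphic on $\C^*$. Let $M=\max_{|y|\le m}\|D\|_y$. On $|z|=e^{2ax}$ we have
$$
e^{2a|x|}(1-e^{-2a|x|})^2\le|z-2+z^{-1}|\le e^{2a|x|}(1+e^{-2a|x|})^2 .
$$
The lower bound gives $|Q|\le CMe^{-am^2}$ on the circles with $x=\pm m$, and hence between them. The upper bound then gives
$$
\|D\|_x\le CMe^{-a(m-|x|)^2}\exp\big(2me^{-2a|x|}\big).
$$
It remains to note that $2me^{-2a|x|}\le2(m-|x|)+C$.
\end{proof}

The next lemma passes from samples on a row to an annulus. Put $F^*(z)=\overline{F(\bar z)}$. For $f,g\in V$, $\omega\in\R$ and $\lambda=e^{-\pi i\omega}$ define
$$
E_\omega(z)=F(\lambda z)F^*(\bar\lambda z)-G(\lambda z)G^*(\bar\lambda z).
$$
By \eqref{model},
\begin{equation}\label{row}
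|\G f(x,\omega)|^2-|\G g(x,\omega)|^2=\pi\sigma^2e^{-2\pi^2\sigma^2\omega^2}e^{-2ax^2}E_\omega(e^{2ax}).
\end{equation}

\begin{lemma}\label{lem:row}
Let $f,g\in V$, $\omega\in\{0,\alpha\}$ and $\mathbb A=\{e^{-2a}\le|z|\le e^{4a}\}$.
\begin{enumerate}
\item We have $\max_{\mathbb A}|E_\omega|\le C\Delta_{X_0}(f,g)$.
\item If $\|f\|_V,\|g\|_V\le1$, $T\ge0$ and $X\supseteq(\frac14\Z\cap[-T,T])\times\{0,\alpha\}$, then $\max_{\mathbb A}|E_\omega|\le C(\Delta_X(f,g)+e^{-aT^2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Section \ref{app:row}.
\end{proof}

The last estimate measures how much of a coefficient outside an interval remains visible inside it.

\begin{lemma}\label{lem:lag}
Let $n\ge1$ and $b\ge0$ be integers, and let $u=\sum_{|k|\le n+b}u_k\varphi(\cdot-k)$. Then
$$
\|u\|_V\le Ce^{2ab^2+Cb}\|u\|_{L^\infty[-n,n]} .
$$
\end{lemma}

\begin{proof}
See Section \ref{app:lag}.
\end{proof}

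\section{Stable phase retrieval from discrete sets}\label{sec:stab}

\subsection{Two rows}\label{sec:rows}

The two rows of $X_0$ correspond to two rays in the $z$-plane. Reflection in both rays is an irrational rotation, so that a comparison of $F$ and $G$ leads to a classical small divisor equation. We solve it on a circle where $F$ is not too small. Such a circle is provided by Cartan's estimate \cite[Chapter I, Theorem 11]{Lev}.

\begin{theorem}[Cartan]\label{cartan}
Let $\Phi$ be holomorphic on $|\zeta|\le2eL$ with $\Phi(0)=1$ and $|\Phi|\le M$, and let $0<\kappa\le3e/2$. Then $\log|\Phi|\ge-(2+\log\frac{3e}{2\kappa})\log M$ on $|\zeta|\le L$, outside a family of discs whose radii have sum at most $4\kappa L$.
\end{theorem}

\begin{lemma}\label{lem:circle}
Let $f,g\in V$ with $\|f\|_V\le1$ and $\mu:=\|F\|_0\ge e^{-a\nu^2}$, where $\nu\ge1$. Put $L=2a+\pi$.
\begin{enumerate}
\item We have $|F(z)|\le\mu e^{C\nu}$ for $|\log|z||\le2eL$. There is $k$ with $|k|\le C\nu$ and $|\hat F_k|\ge\mu e^{-C\nu}$.
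\item There is $A_1=A_1(\sigma)$ with the following property. If $|E_0|,|E_\alpha|\le\delta$ on $\mathbb A$ and $\xi:=\delta e^{2a\nu^2+A_1\nu}\le1$, then $\|F-\tau G\|_x\le\xi\|F\|_x$ for some $x\in[0,1]$ and $\tau\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Proof of (1).} We have $|\hat F_k|\le\mu$ for all $k$, and $|\hat F_k|\le e^{-ak^2}\le\mu e^{-3ak^2/4}$ for $|k|>2\nu$. This gives the bound on $F$. Since $\mu\le\sum_k|\hat F_k|$ and $\sum_{|k|>C\nu}e^{-ak^2}\le\mu/2$, the second claim follows too.

\textbf{Step 2: A good circle.} Choose $|z_0|=1$ with $|F(z_0)|=\mu$. Apply Theorem \ref{cartan} to $F(z_0e^\zeta)/F(z_0)$ with $\kappa=a/(8L)$. The exceptional discs have total diameter at most $a$, so they miss a segment $\{2ax+iy:|y|\le\pi\}$ with $x\in[0,1]$. Thus $|F|\ge\mu e^{-C\nu}$ on $|z|=e^{2ax}$. By (1) and Cauchy's estimate for the derivative, there is $w$ with $e^{-C\nu}\le w\le\min\{1,a\}$ such that
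$$
|F(e^\zeta)|\ge\mu e^{-C\nu}\quad\text{on }\Sigma=\{|\re\zeta-2ax|\le2w\}.
$$

\textbf{Step 3: The small divisor equation.} The function $H(\zeta)=G(e^\zeta)/F(e^\zeta)$ is holomorphic and $2\pi i$-periodic on $\Sigma$. Divide $E_0(z)$ by $F(z)F^*(z)$, and divide $E_\alpha(e^{-\pi i\alpha}z)$ by $F(e^{-2\pi i\alpha}z)F^*(z)$. This yields
\begin{equation}\label{HH}
|H(\zeta)H^*(\zeta)-1|\le\delta_1,\qquad|H(\zeta-2\pi i\alpha)H^*(\zeta)-1|\le\delta_1\qquad(\zeta\in\Sigma)
\end{equation}
with $\delta_1=\delta e^{2a\nu^2+C\nu}$. If $A_1$ is large, then $\delta_1\le\frac12$, so $H$ has no zeros on $\Sigma$. Let $h=H'/H$. Cauchy's estimate, applied to the principal logarithms of the products in \eqref{HH}, gives
$$
|h(\zeta)+h^*(\zeta)|\le2\delta_1/w,\qquad|h(\zeta-2\pi i\alpha)+h^*(\zeta)|\le2\delta_1/w
$$
for $|\re\zeta-2ax|\le w$. Write $h(\zeta)=\sum_kh_ke^{k(\zeta-2ax)}$. Comparing the two bounds, we find
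$$
|h_k|\,|e^{-2\pi ik\alpha}-1|\le4\delta_1w^{-1}e^{-|k|w}.
$$
As $\alpha$ is a quadratic irrational, $|e^{-2\pi ik\alpha}-1|\ge1/(C|k|)$ for $k\ne0$. Hence $\sum_{k\ne0}|h_k|\le C\delta_1w^{-3}$. The coefficient $h_0$ is a winding number and therefore real. So $2h_0$ is the constant term of $h+h^*$, and $|h_0|\le\delta_1/w$.

It follows that $|h|\le C\delta_1w^{-3}$ on the line $\re\zeta=2ax$. Moreover, $||H(2ax)|^2-1|\le\delta_1$ by \eqref{HH}. Put $\tau=|H(2ax)|/H(2ax)$. Integrating $h$ over a period, we obtain $|1-\tau H|\le C\delta_1w^{-3}\le\xi$ on this line, provided that $A_1$ is large enough.
\end{proof}

We now synchronize the phases of consecutive circles. For later use we include a version with the finite set
$$
X(I,T)=\{x\in\tfrac14\Z:\dist(x,I)\le T+2\}\times\{0,\alpha\}.
$$

\begin{proposition}\label{prop:rows}
Let $I$ be a compact interval, $f\in\cP(I)$ and $g\in V$. Suppose that either $\delta=\Delta_{X_0}(f,g)$, or $\|g\|_V\le1$ and $\delta=\Delta_{X(I,T)}(f,g)+e^{-aT^2}$ for some $T\ge0$. Then there is $\tau\in\T$ with
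$$
\max_{x\in I}\|F-\tau G\|_x\le C(1+|I|)e^{ar^2/2+Cr}\delta .
$$
\end{proposition}

\begin{proof}
Let $\nu=r/2+A_0$ and $\xi=C\delta e^{2a\nu^2+A_1\nu}$, where $C\ge1$ is the constant of Lemma \ref{lem:row}. Since $2a\nu^2=ar^2/2+O(r+1)$, it suffices to prove the bound $(1+|I|)e^{C\nu}\xi$.

In both cases $\|g\|_V\le C(1+\sqrt\delta)$; in the first case this follows from Lemma \ref{lem:basic}. If $\xi>1$, the claim is therefore immediate from \eqref{basic}. Assume that $\xi\le1$. For each integer $n$ with $\lfloor\min I\rfloor-1\le n\le\lceil\max I\rceil$ we apply \eqref{floor} and Lemmas \ref{lem:row} and \ref{lem:circle}, translated to $n$. They give $x_n\in[n,n+1]$ and $\tau_n\in\T$ with
$$
\|\bar\tau_nF-G\|_{x_n}\le\xi\|F\|_{x_n}.
$$

We claim that $|\tau_n-\tau_{n+1}|\le\xi e^{C\nu}$. By translation let $n=0$, and take $k$ as in Lemma \ref{lem:circle}(1). For $j=0,1$, Cauchy's estimate gives
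$$
|\bar\tau_j\hat F_k-\hat G_k|\le\xi e^{-2ax_jk}\max_{|z|=e^{2ax_j}}|F(z)|\le\xi\mu e^{C\nu}.
$$
Since $|\hat F_k|\ge\mu e^{-C\nu}$, the claim follows.

Let $\tau$ be any one of the $\tau_n$. Summing the phase differences, we get $\|F-\tau G\|_{x_n}\le(1+|I|)e^{C\nu}\xi$ for all $n$. By the three circles theorem, $\log\|F-\tau G\|_x+ax^2$ is convex in $x$. The intervals $[x_n,x_{n+1}]$ cover $I$ and have length at most $2$, so the bound extends to $I$ at the cost of a factor $e^a$.
\end{proof}

Sharpness is shown by a many-bump version of the two-bump example in \cite{AG}.

\begin{lemma}\label{lem:twist}
For $q\in\N$ and $\theta\ge0$ let $f_{q,\theta}=\sum_{j\in\Z}e^{ij\theta}\varphi(\cdot-jq)$. If $n\in\N$ and $I\supseteq[-nq,nq]$, then
$$
\Delta_{\R^2}(f_{q,0},f_{q,\theta})\le C\theta e^{-aq^2/2},\qquad d_I(f_{q,0},f_{q,\theta})\ge|\sin n\theta| .
$$
\end{lemma}

\begin{proof}
By \eqref{model}, the spectrograms differ at $(x,\omega)$ by at most
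$$
\pi\sigma^2\sum_{j,l}|j-l|\,\theta\,e^{-aq^2(j-l)^2/2}e^{-2a(x-(j+l)q/2)^2}\le C\theta e^{-aq^2/2}.
$$
Next, $f_{q,\theta}(\pm nq)=e^{\pm in\theta}f_{q,\theta}(0)$. Hence for an optimal $\tau$ both numbers $e^{\mp in\theta}f_{q,0}(0)$ lie within $d_I(f_{q,0},f_{q,\theta})$ of $\tau f_{q,\theta}(0)$. Since $f_{q,0}(0)\ge1$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The estimate follows from Proposition \ref{prop:rows} and the last bound in \eqref{basic} with $x=t$, because $a/2=1/(8\sigma^2)$. For the converse use Lemma \ref{lem:twist} with $q=r$ and $\theta=\pi/(2n)$.
\end{proof}

\begin{remark}
The argument also gives an inversion formula for every nonzero $f\in V$. By Section \ref{app:row}, the samples on $X_0$ determine $P_0(z)=F(z)F^*(z)$ and $P_1(z)=F(e^{-2\pi i\alpha}z)F^*(z)$ linearly. Let $P_0$ have no zeros on $|z|=\rho$, and let $2N$ be its winding number there. Expand $P_1'z/P_1-P_0'z/P_0=\sum_{k\neq0}b_kz^k$ near this circle. Then, for some $\tau\in\T$,
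$$
F(z)=\tau\sqrt{P_0(\rho)}\,\Big(\frac z\rho\Big)^{N}\exp\sum_{k\ne0}\frac{b_k(z^k-\rho^k)}{k(e^{-2\pi ik\alpha}-1)}\qquad(|z|=\rho).
$$
\end{remark}

\subsection{Crosses}

The saving of a factor two comes from the following observation. Condition \textbf{(P)} bounds the order to which $F$ can vanish at a point. Given such a bound, $n+O(1)$ derivatives of $|F|^2$ along each of two crossing lines determine $n$ complex Taylor coefficients of $F$, up to a common phase. We replace the derivatives by samples on the cross
$$
Z(N,\rho)=\{1+j\rho\lambda:\ 0\le j<N,\ \lambda\in\{1,e^i\}\}.
$$
Let $\mathbb D=\{|z-1|<\frac12\}$.

\begin{lemma}\label{lem:cross}
Let $n\ge R\ge1$ be integers, $N=n+R$, and $M,\gamma_1,\kappa>0$. For all sufficiently small $\rho>0$ the following holds. If $F,G$ are holomorphic and bounded by $M$ on $\mathbb D$, and $[F]_R\ge\gamma_1$, then there is $\tau\in\T$ with
$$
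[F-\tau G]_n\le\rho^{-N}\max_{Z(N,\rho)}\big||F|^2-|G|^2\big|+\kappa\sup_{\mathbb D}|F-\tau G| .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduction.} Choose $\tau$ with $\langle F,\tau G\rangle_R\ge0$, and put $S=F+\tau G$ and $D=F-\tau G$. Then $|F|^2-|G|^2=\re(D\bar S)$ and
\begin{equation}\label{SD}
\sup_{\mathbb D}|S|\le2M,\qquad[S]_R\ge\gamma_1,\qquad\langle D,S\rangle_R\in\R .
\end{equation}
We show that for small $\rho$ every holomorphic pair with \eqref{SD} and bounded $D$ satisfies
$$
[D]_n\le\rho^{-N}\max_{Z(N,\rho)}|\re(D\bar S)|+\kappa\sup_{\mathbb D}|D| .
$$

\textbf{Step 2: Passing to the limit.} Suppose that this fails for pairs $(S_p,D_p)$ and $\rho_p\to0$. By homogeneity we may assume that $\sup_{\mathbb D}|D_p|=1$. Then $[D_p]_n$ is bounded and larger than $\kappa$, and $\re(D_p\bar S_p)=O(\rho_p^N)$ on $Z(N,\rho_p)$. By Montel's theorem, a subsequence converges locally uniformly to a pair $(S,D)$ with \eqref{SD} and $[D]_n\ge\kappa$.

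Fix $\lambda\in\{1,e^i\}$ and let $v_p(t)=\re(D_p\bar S_p)(1+t\lambda)$. These functions converge near $t=0$ together with all derivatives. For $k<N$, the $k$-th forward difference of $v_p$ at $0$ with step $\rho_p$, divided by $\rho_p^k$, is $O(\rho_p^{N-k})$. It equals $v_p^{(k)}$ at a point of $[0,k\rho_p]$. Consequently,
$$
\re(D\bar S)(1+t\lambda)=O(t^N)\qquad(t\to0,\ \lambda\in\{1,e^i\}).
$$

\textbf{Step 3: The limit problem.} The function $S$ vanishes at $1$ to some order $q<R$. Write $D/S=\sum_{k\ge-q}h_k(z-1)^k$. The real part of $D/S$ is $O(t^{N-2q})$ along both lines, and $N-2q>0$. Hence
$$
\re h_k=\re(h_ke^{ik})=0\qquad(k<N-2q).
$$
Since $e^{ik}\notin\R$ for $k\ne0$, these coefficients vanish, except possibly for $h_0=i\theta$ with $\theta\in\R$. So $D-i\theta S$ vanishes at $1$ to order at least $N-q\ge n$. Now $\langle D,S\rangle_R=i\theta[S]_R^2$ is real, which forces $\theta=0$. Thus $[D]_n=0$, a contradiction.
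\end{proof}

\begin{proposition}\label{prop:block}
There is $R\in\N$, depending only on $\sigma,\gamma,r$, with the following property. For every integer $m\ge R$ there is a set $Y_m\subset\R^2$ with $\#Y_m\le4m+2R$ such that, whenever $f\in\cP(\{0\})$ and $\|g\|_V\le1$, some $\tau\in\T$ satisfies
$$
\|F-\tau G\|_x\le K_m\Delta_{Y_m}(f,g)+C\psi(m-|x|)\max_{|y|\le m}\|F-\tau G\|_y\qquad(|x|\le m).
$$
\end{proposition}

\begin{proof}
By \eqref{floor} and Lemma \ref{lem:jet}, we have $e^{-a\nu^2}\le K_j[F]_{2j}+C\psi(j)$ for all $j\in\N$. Fix $j$ with $C\psi(j)\le\frac12e^{-a\nu^2}$ and $e^{4aj}\ge2$, and put $R=2j$. Then $[F]_R\ge\gamma_1$ for some $\gamma_1>0$ that does not depend on $f$.

The functions $F,G$ are bounded by $C$ on $\mathbb D$. For $m\ge R$ and $D=F-\tau G$ we also have $\sup_{\mathbb D}|D|\le C\max_{|y|\le m}\|D\|_y$. Apply Lemma \ref{lem:cross} with $n=2m$ and $\kappa=K_m^{-1}\min_{[0,m]}\psi$, where $K_m$ is the constant of Lemma \ref{lem:jet}. Let $Y_m$ consist of the points $(x,\omega)$ with $|\omega|<1$ and $e^{2ax-\pi i\omega}\in Z(2m+R,\rho)$. The assertion now follows from \eqref{model} and Lemma \ref{lem:jet}.
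\end{proof}

\subsection{The critical rate}

Next we place one cross in each block of length $2B$. It is essential that the constant $C$ in Proposition \ref{prop:block} does not depend on $m$.

\begin{proposition}\label{prop:glue}
For every sufficiently large integer $B$ the following holds.
\begin{enumerate}
\item There is a set $X$, $2B$-periodic in time and with at most $4B+C$ points per period, such that $d_I(f,g)\le K_B(1+|I|)\Delta_X(f,g)$ for all compact intervals $I$, all $f\in\cP(\R)$ and all $g$ with $\|g\|_V\le1$.
\item For $I=[-s,s]$, $s\ge1$ and $T\ge0$ there is a set $X$ with
$$\#X\le(4+C/B)s+32T+CB$$
such that $d_I(f,g)\le K_Bs\,(\Delta_X(f,g)+e^{-aT^2})$ for all $f\in\cP(I)$ and all $g$ with $\|g\|_V\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Matching phases.} For an interval $J$ write $e(J,\tau)=\max_{x\in J}\|F-\tau G\|_x$. Suppose that $J$ and $J'$ have a common point $x$ with $f\in\cP(\{x\})$. Then $|\tau-\tau'|\,\|F\|_x\le e(J,\tau)+e(J',\tau')$. By \eqref{floor} and \eqref{basic},
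\begin{equation}\label{match}
|\tau-\tau'|+e(J',\tau)\le C\big(e(J,\tau)+e(J',\tau')\big).
\end{equation}

\textbf{Step 2: Proof of (1).} Let $v\ge\max\{R,1/a\}$ be an integer to be fixed below, and let $B\ge v$ and $m=B+v$. For $b\in\Z$ put
$$
I_b=[(2b-1)B,(2b+1)B],\qquad Y^b=Y_m+(2bB,0),
$$
and let $X=\bigcup_bY^b$. Proposition \ref{prop:block}, translated to $2bB$, provides a phase $\tau_b$. Put $e_b=e(I_b,\tau_b)$. The interval $[2bB-m,2bB+m]$ is covered by $I_{b-1},I_b,I_{b+1}$. Hence \eqref{match} gives
$$
e_b\le K_m\Delta_X(f,g)+C\psi(v)\max\{e_{b-1},e_b,e_{b+1}\},
$$
where $C$ depends on neither $v$ nor $B$. Fix $v$ with $C\psi(v)\le\frac12$. Since $\sup_be_b$ is finite, we conclude that $\sup_be_b\le2K_m\Delta_X(f,g)$. By \eqref{match}, consecutive phases differ by at most $C\sup_be_b$. We sum these differences over the blocks which meet $I$ and apply \eqref{basic}. This proves (1), as $\#Y^b\le4B+4v+2R$.

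\textbf{Step 3: Proof of (2).} If $s<2B$, take $X=X(I,T)$ and use Proposition \ref{prop:rows}. Otherwise let $b_0$ be the largest integer with $(2b_0+2)B\le s$. Keep $I_b$, $Y^b$ and $\tau_b$ for $|b|\le b_0$. Redefine $I_{\pm(b_0+1)}$ to be the two remaining closed pieces of $I$, whose lengths lie in $[B,3B)$. Let $X$ be the union of the sets $Y^b$ with $|b|\le b_0$ and the two sets $X(I_{\pm(b_0+1)},T)$. There are at most $s/B$ sets of the first kind, and each of the last two has at most $16T+CB$ points. This gives the bound on $\#X$.

Proposition \ref{prop:rows} provides phases $\tau_{\pm(b_0+1)}$ with
$$e_{\pm(b_0+1)}\le K_B(\Delta_X(f,g)+e^{-aT^2}).$$
The recursive inequality of Step 2 remains valid for $|b|\le b_0$. So all $e_b$ satisfy a bound of this form, and we finish as before.
\end{proof}

The lower bounds on the number of samples rest on a dimension count. We call $f_0$ \emph{interior} if there is $\theta>0$ such that $f_0+u\in\cP(\R)$ whenever $\|u\|_V\le\theta$. For example, let $\gamma/\gamma_*<\theta'<1$ and
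\begin{equation}\label{f0}
f_0=\theta'\sum_k\varphi(\cdot-k).
\end{equation}
This function is interior, and for small $\theta$ we even have $|f_0+u|\ge\gamma$ on $\R$.

\begin{lemma}\label{lem:pair}
Let $f_0$ be interior, with constant $\theta$. Let $n\in\Z$, $m\in\N$, and let $I$ be a compact interval containing a point $p$ with $|f_0(p)|\ge\gamma$. Suppose that $X$ contains fewer than $4m$ points at which $\G f_0\ne0$. Then there is $u=\sum_{|k-n|\le m}u_k\varphi(\cdot-k)$ with $\|u\|_V=\theta$ and $u(p)=0$ such that $f_\pm=f_0\pm u$ satisfy
$$
\Delta_X(f_+,f_-)=0,\qquad\|u\|_{L^\infty(I)}\le C\,d_I(f_+,f_-).
$$
\end{lemma}

\begin{proof}
We have $|\G f_+|^2-|\G f_-|^2=4\re(\G u\,\overline{\G f_0})$. The vanishing of this expression on $X$ and the condition $u(p)=0$ amount to at most $4m+1$ real linear equations in $4m+2$ real unknowns. Take a nonzero solution and normalize it. If $d=\|f_+-\tau f_-\|_{L^\infty(I)}$, then evaluation at $p$ gives $|1-\tau|\le d/\gamma$. The identity $2u=(f_+-\tau f_-)+(\tau-1)f_-$ completes the proof.
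\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Proposition \ref{prop:glue}(1) with $B$ large. Now let $X$ be stable, with constant $K$.

\textbf{Step 1: The weak inequality.} Let $f_0$ be interior, and let $X'$ be the set of points of $X$ at which $\G f_0\ne0$. We show that $D^-(X')\ge2$. Let $n\in\Z$, $m\ge r$ and $I=[n-m,n+m]$. Suppose that the strip $|x-n|\le m+\sqrt m$ contains fewer than $4m$ points of $X'$. Apply Lemma \ref{lem:pair} to the part of $X$ in this strip. Lemma \ref{lem:lag} with $b=0$ gives $d_I(f_+,f_-)\ge\theta/C$. Outside the strip we have $|\G u|\le C\theta e^{-am}$, so $\Delta_X(f_+,f_-)\le C\theta e^{-am}$. Stability implies $1\le CK(1+2m)e^{-am}$. This is false for large $m$, uniformly in $n$. Hence $D^-(X')\ge2$, and \eqref{f0} shows that $D^-(X)\ge2$.

\textbf{Step 2: The strict inequality.} Let $L$ be large in terms of $\sigma$. Since $D^-(X)>0$, there are $L'<\infty$ and points $(x_j,\omega_j)\in X$, $j\in\Z$, with $L\le x_{j+1}-x_j\le L'$. Let $k_j$ be an integer nearest to $x_j$. We look for
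$$h=\sum_k\varphi(\cdot-k)-\sum_jb_j\varphi(\cdot-k_j)$$
with $\G h(x_l,\omega_l)=0$ for all $l$. By \eqref{model} this means
$$
\sum_jb_je^{-a(x_l-k_j)^2-\pi i\omega_lk_j}=\sum_ke^{-a(x_l-k)^2-\pi i\omega_lk}\qquad(l\in\Z).
$$
The diagonal entries have modulus at least $e^{-a/4}$. For large $L$, the absolute off-diagonal row sums are at most $\frac12e^{-a/4}$. So there is a solution with $\|b\|_\infty\le M$, where $M$ depends only on $\sigma$.

Choose $A=A(\sigma)$ with $M\sum_{|k-t|\ge A}\varphi(t-k)\le\gamma_*/2$ for all $t$, and take $L\ge2A+1$. Then $|h|\ge\gamma_*/2$ at every point whose distance from all $k_j$ is at least $A$. Every real number lies within distance $A$ of such a point. Hence $f_0=h/(2+2M)$ is interior if $r\ge r_0:=2A$ and $\gamma\le\gamma_0:=\gamma_*/(8+8M)$. None of the points $(x_j,\omega_j)$ belongs to the corresponding set $X'$. Step 1 gives $D^-(X)\ge D^-(X')+1/L'>2$.
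\end{proof}

\section{Approximation from finitely many samples}\label{sec:fin}

Let $I=[-s,s]$. Given data $y$ on $X$, we let $\mathcal R(y)$ be any $g\in\cP(I)$ with $\max_X|y-|\G g|^2|\le\delta$, and $\mathcal R(y)=0$ if there is none. If $y$ comes from $f\in\cP(I)$, then such a $g$ exists and $\Delta_X(f,g)\le2\delta$. In the other direction, suppose that $f,g\in\cP(I)$ satisfy $\Delta_X(f,g)\le2\delta$ and $d_I(f,g)>2\eps$. Then no map $\mathcal R$ achieves accuracy $\eps$ from $X$, because the average of the two sampled spectrograms is admissible data for both signals.

\subsection{Noisy samples}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $B$ so large that $C/B\le\eta/2$ in Proposition \ref{prop:glue}(2). We may assume that $K_B\ge1$. Let $\delta=\eps/(3K_Bs)$, and define $T$ by $e^{-aT^2}=\delta$. If $\Delta_X(f,g)\le2\delta$, then $d_I(f,g)\le\eps$. Moreover,
$$
T\le\sqrt2\,\ell+\sqrt{\log(3K_Bs)/a}.
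$$
Since $32\sqrt2<46$ and $32\sqrt{\log(3K_Bs)/a}\le\eta s/2+K_\eta$, the first assertion follows.

For the second, let $n=\lfloor s\rfloor$ and $\theta=4\eps/n$. We have
$$
|f_{1,\theta}(t)|=\Big|\sum_ke^{i(k-t)\theta}\varphi(t-k)\Big|\ge\gamma_*-C\theta\ge\gamma\qquad(t\in\R)
$$
if $\eps_0$ is small. So $f_{1,0}$ and $f_{1,\theta}$ belong to $\cP(\R)$. By Lemma \ref{lem:twist}, their spectrograms differ by at most $C\eps/s$ on all of $\R^2$, while $d_I(f_{1,0},f_{1,\theta})\ge\sin4\eps>2\eps$.
\end{proof}

\subsection{Exact samples}

\begin{proof}[Proof of Theorem \ref{thmD}]
In each step $j$ denotes an integer that is sufficiently large in terms of $\sigma,\gamma,r$.

\textbf{Step 1: The upper bounds.} We sample on a single cross $Y_m$, which has at most $4m+2R$ points. Let $f,g\in\cP(I)$ have the same samples. By Proposition \ref{prop:block} and \eqref{basic}, there is $\tau\in\T$ such that
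$$
|f(t)-\tau g(t)|\le Ce^{2a(x-t)^2}\psi(m-|x|)\qquad(t\in\R,\ |x|\le m).
$$
If $s\ge\ell$, take $m=\lceil s+\ell\rceil+j$. For $t\in I$ choose $x$ with $|x|\le s-\ell$ and $|x-t|\le\ell$. Then $m-|x|\ge2\ell+j$. By \eqref{psi}, the error is at most
$$Ce^{2a\ell^2}e^{-4a\ell^2}\psi(j)=C\psi(j)\eps\le\eps.$$
If $s\le\ell$, take $m=\lceil\sqrt{2(s^2+\ell^2)}\,\rceil+j$ and $x=0$. The error is then at most
$$Ce^{2as^2}e^{-2a(s^2+\ell^2)}\psi(j)=C\psi(j)\eps\le\eps.$$

\textbf{Step 2: The lower bound.} Put $n=\lfloor s\rfloor$, $b=\lfloor\ell\rfloor-j$ and $m=n+b$. We have $b\ge0$ if $\eps_0$ is small. Suppose that $\#X<4m$. Apply Lemma \ref{lem:pair}, centered at $0$, to the function \eqref{f0} with $p=0$. We obtain $f_\pm\in\cP(\R)$ with the same samples on $X$. By Lemma \ref{lem:lag} and the inequality $\ell\ge b+j$,
$$
d_I(f_+,f_-)\ge C^{-1}e^{-2ab^2-Cb}\ge C^{-1}e^{(4aj-C)b+2aj^2}\eps>2\eps .
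$$
Therefore $\cN(s,\eps,0)\ge4m\ge4(s+\ell)-4j-8$, for all $s\ge1$.
\end{proof}

\begin{remark}\label{rem:strip}
Suppose that the error is measured by $\min_\tau\|\G f-\tau\G g\|_{L^\infty(I\times\R)}$ instead of $d_I(f,g)$. Then the minimal number of exact samples is
$$\frac4\beta(s+\sqrt2\,\ell)+O(1)$$
for \emph{all} $s\ge\beta$ and $\eps\le\eps_0$. Indeed, by \eqref{model} this error is comparable to $\min_\tau\max_{x\in I}\|F-\tau G\|_x$. The upper bound follows from Proposition \ref{prop:block} and \eqref{psi} with $m=\lceil s+\sqrt2\ell\rceil+j$. For the lower bound take $m=\lfloor s+\sqrt2\ell\rfloor-j$. By \eqref{basic}, the proof of Lemma \ref{lem:pair} applies to the new error as well, and $\max_{x\in I}\|U\|_x\ge\theta e^{-a(m-s)^2}\ge\theta e^{aj^2}\eps$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:row}}\label{app:row}

\begin{proof}
Write $E=E_\omega$ and $\tilde E(x)=e^{-2ax^2}E(e^{2ax})$. By \eqref{row}, $\tilde E(x)$ is a fixed multiple of the difference of the spectrograms at $(x,\omega)$. By \eqref{basic},
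\begin{equation}\label{growth}
|E(z)|\le C(\|f\|_V^2+\|g\|_V^2)e^{2ax^2}\qquad(|z|=e^{2ax}).
\end{equation}

\textbf{Step 1: Proof of (1).} Cauchy's estimate with $x=k/2$ shows that $E(z)=\sum_ke_ke^{-ak^2/2}z^k$ with $(e_k)\in\ell^\infty(\Z)$. Then $\tilde E(n/2)=\sum_ke_ke^{-a(n-k)^2/2}$. This convolution is invertible on $\ell^\infty(\Z)$, as noted in the proof of Lemma \ref{lem:basic}. Hence
$$\max_{\mathbb A}|E|\le C\sup_k|e_k|\le C\sup_n|\tilde E(n/2)|.$$

\textbf{Step 2: Proof of (2).} Let $q=e^{-a/2}$ and
$$
\Theta(z)=\prod_{n\ge0}(1-q^nz)(1-q^{n+1}/z).
$$
This function has simple zeros exactly at $z_n=q^{-n}=e^{2a(n/4)}$, $n\in\Z$. From $\Theta(qz)=-\Theta(z)/z$ we obtain $\Theta(q^{-n}z)=(-z)^nq^{-n(n+1)/2}\Theta(z)$ for all $n\in\Z$. Therefore $|\Theta'(z_n)|=e^{an(n-1)/4}|\Theta'(1)|$, and $|\Theta|\ge C^{-1}e^{an^2/4-C|n|}$ on the circle $|z|=q^{-n-1/2}$. By \eqref{growth}, $|E/\Theta|\le Ce^{-an^2/8+C|n|}$ on this circle. Letting $n\to\pm\infty$ in the residue theorem gives
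$$
E(z)=\sum_n\frac{E(z_n)}{\Theta'(z_n)}\,\frac{\Theta(z)}{z-z_n}.
$$
The functions $\Theta(z)/(z-z_n)$ are bounded on $\mathbb A$, uniformly in $n$. Thus
$$
\max_{\mathbb A}|E|\le C\sum_ne^{-an^2/8+an/4}|\tilde E(n/4)| .
$$
The terms with $|n|\le4T$ contribute at most $C\Delta_X(f,g)$. For the other terms we have $|\tilde E|\le C$ and $e^{-an^2/16}\le e^{-aT^2}$, so they contribute at most $Ce^{-aT^2}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lag}}\label{app:lag}

\begin{proof}
\textbf{Step 1: Lagrange interpolation.} Put $m=n+b$. Let $\Lambda$ consist of the integers in $[-n,n]$ and the $2b$ points $\pm(n-\frac j{b+1})$, $1\le j\le b$. Then $\#\Lambda=2m+1$. The function
$$P(\zeta)=e^{2a\zeta^2}u(\zeta)=\sum_{|k|\le m}u_ke^{-2ak^2}e^{4ak\zeta}$$
is a Laurent polynomial in $e^{4a\zeta}$ with $2m+1$ coefficients. Hence
$$
P(\zeta)=\sum_{t\in\Lambda}P(t)\prod_{t'\in\Lambda\setminus\{t\}}\frac{\sinh2a(\zeta-t')}{\sinh2a(t-t')},\qquad|u_k|\le e^{-2ak^2}\max_{\re\zeta=k}|P(\zeta)| .
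$$

\textbf{Step 2: The products.} For $\re\zeta=k$ we have
$$
|2\sinh2a(\zeta-t')|\le e^{2a|k-t'|}(1+e^{-4a|k-t'|}),
$$
and $\prod_{t'}(1+e^{-4a|k-t'|})\le C4^b$. Further,
$$
|2\sinh2a(t-t')|=e^{2a|t-t'|}(1-e^{-4a|t-t'|}).
$$
The $j$-th node on either side of $t$ has distance at least $\max\{\frac j{b+1},\,j-2b-1\}$ from $t$. Since $1-e^{-4av}\ge\min\{v,1\}/C$ and $(b+1)!\ge((b+1)/e)^{b+1}$, we get $\prod_{t'\ne t}(1-e^{-4a|t-t'|})\ge C^{-b-1}$. With $W(x)=\sum_{t'\in\Lambda}|x-t'|-x^2$ it follows that
$$
|u_k|\le C^{b+1}\sum_{t\in\Lambda}|u(t)|\,e^{2a(W(k)-W(t)-|k-t|)} .
$$

\textbf{Step 3: The exponent.} Let $|x|\le n$. The sum $\sum_{|j|\le n}|x-j|-x^2$ lies in $[n^2+n,n^2+n+\frac14]$. Each of the $b$ pairs of non-integer nodes contributes a number in $[2n-2,2n]$ to $W(x)$. For $|x|\ge n$ we have $W(x)=(2m+1)|x|-x^2\le(m+\frac12)^2$. Altogether,
$$
W(k)-W(t)\le(m+\tfrac12)^2-n^2-n-2b(n-1)\le b^2+3b+1 .
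$$
Since $\sum_{t\in\Lambda}e^{-2a|k-t|}\le C+2b$, the lemma follows.
\end{proof}

\end{document}
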